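# A short proof of the characterization of graphs with second eigenvalue at most $(\sqrt5-1)/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Cha, Shan and Liu recently characterized the connected graphs whose second largest adjacency eigenvalue is at most $(\sqrt5-1)/2$. Their proof combines computer enumeration with a case analysis of forbidden subgraphs. We give a short, self-contained proof that needs no computer. In the complement of such a graph, the least eigenvector of any induced four-vertex path, extended by zeros, is still an eigenvector. This fact forces the cone and spider structure, and it also reduces every spider to a cone.

## 1. The theorem

Put $\sigma=(\sqrt5-1)/2$ and $\varphi=1+\sigma=1/\sigma$, so that $\sigma^2=1-\sigma$ and $\varphi^2=\varphi+1$.

Cao and Hong [1] asked for the graphs with $1/3<\lambda_2<\sigma$. Cvetković and Simić [3] studied the bound $\lambda_2\le\sigma$ through forbidden induced subgraphs. Liu, Chen, Stanić and Shan [7] settled the case of clique number at least 54. The complete characterization, stated below, is due to Chen, Cha, Shan and Liu [2].

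Graphs are finite and simple. We write $+$ for disjoint union and allow the graph $K_0=\varnothing$ with no vertices. The *cone* $K_1\vee L$ is obtained from $L$ by adding an *apex* adjacent to every vertex of $L$.

A *spider with head $L$* is obtained from $L$ by adding a clique $T=\{u_1,\dots,u_t\}$ and an independent set $Q=\{v_1,\dots,v_t\}$, where $t\ge1$. Every vertex of $L$ is adjacent to all of $T$ and none of $Q$. In the *thin* spider $\mathrm{Sp}(L,t)$, the pair $u_iv_j$ is an edge exactly when $i=j$. In the *thick* spider $\mathrm{Sp}^*(L,t)$, it is an edge exactly when $i\ne j$. For $t=2$ a thick spider is also thin, after relabelling.

Let $W_{m,j}$ be $K_m$ with a leaf attached to each of $j$ distinct vertices, where $m\ge1$ and $0\le j\le m$. For a graph $F$ with adjacency matrix $A(F)$, put
$$M_F=A(F)+\varphi I,\qquad \eta(F)=\mathbf 1^{\mathsf T}M_F^\dagger\mathbf 1,$$
where $\dagger$ denotes the Moore–Penrose inverse. The function $\eta$ is additive over disjoint unions, and $\eta(\varnothing)=0$.

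Let $\mathcal H_+$ be the family in the following table. The values of $\eta$ are proved in Proposition 6.

| Graph in $\mathcal H_+$ | $\eta$ |
|---|---|
| $K_m=W_{m,0}$, $m\ge1$ | $m/(m+\sigma)$ |
| $W_{m,j}$, $1\le j\le m$ | $2+(m-3)\sigma$ |
| $C_5$ | $2-\sigma$ |
| $\overline{W_{3,3}}$, $K_1\vee P_3$, $K_1\vee P_4$, $K_1\vee C_5$ | $2$ |
| $K_1\vee 2K_2$ | $4+\sigma$ |
| $K_1\vee(K_2+K_3)$ | $12+6\sigma$ |

**Theorem** ([2, Theorem 2.7]). *Let $G$ be a connected graph with at least two vertices, and let $H=\overline G$. Then $\lambda_2(G)\le\sigma$ if and only if one of the following holds. Here $L$ and $R$ are possibly empty disjoint unions of members of $\mathcal H_+$, $r=\eta(L)$, $s=\eta(R)$, and $t\ge1$.*

- **(i)** *$H$ is a disjoint union of members of $\mathcal H_+$.*
- **(ii)** *$H\cong(K_1\vee L)+R$, where $R\neq\varnothing$, $r>\varphi$, and $s\le\sigma+\dfrac{\sigma^2}{r-\varphi}$.*
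- **(iii)** *$H\cong\mathrm{Sp}(L,t)+R$, where $R\ne\varnothing$ if $t=1$, $r>1$, and $s\le\dfrac{\sigma^2}{r-1}-\sigma(t-2)$.*
- **(iv)** *$H\cong\mathrm{Sp}^*(L,t)+R$, where $r+\sigma(t-2)>1$ and $s\le\dfrac{\sigma^2}{r+\sigma(t-2)-1}$.*

### What is new

Our contribution is the proof. The only earlier proof we know is that of [2]. It relies on four computer verifications, two of which enumerate the connected graphs on up to seven vertices. It then analyses the neighbourhoods of five minimal obstructions, with separate arguments for complements with and without a claw.

We need no enumeration, no list of minimal obstructions, no case distinction on claws, and no block-matrix computation for spiders. One null vector, supported on an induced $P_4$, gives both a structure lemma (Lemma 2) and a vertex deletion rule (Lemma 4). The family $\mathcal H_+$, with its exceptional members and its values of $\eta$, then follows from the same lemmas as the theorem.

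Several ingredients have precedents.

- Extending an eigenvector by zeros is an instance of the equality case of interlacing [5].
- Lemma 2 is a special case of the decomposition of $P_4$-sparse and extended $P_4$-sparse graphs [4, 6]. We prove it directly, starting from the classical maximum-degree argument for $\{P_4,C_4\}$-free graphs (cf. [8]).
- Lemma 3 is the Schur complement argument also used in [2, Section 6].

None of these results is assumed. We use only elementary linear algebra.

## 2. The null vector of an induced path

For a real symmetric matrix or quadratic form, let $\nu$ denote its number of negative eigenvalues. This is the largest dimension of a subspace on which the form is negative definite. Put
$$B_F=M_F-\mathbf 1\mathbf 1^{\mathsf T}=\sigma I-A(\overline F).$$
The entries of $B_F$ are $\sigma$ on the diagonal, $0$ at edges of $F$, and $-1$ at non-edges.

Call $F$ **positive** if $\nu(M_F)=0$, and **good** if $\nu(B_F)\le1$. Thus $\lambda_2(G)\le\sigma$ means exactly that $\overline G$ is good. Both properties pass to induced subgraphs. Since $x^{\mathsf T}B_Fx=x^{\mathsf T}M_Fx-(\mathbf 1^{\mathsf T}x)^2$, we have
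$$\nu(M_F)\le\nu(B_F)\le\nu(M_F)+1. \tag{1}$$
In particular, positive graphs are good.

Call an induced path $P=abcd$ of $F$ **balanced** if every vertex outside $P$ is adjacent to both or neither of $a,d$, and to both or neither of $b,c$. In $\overline F$ the same four vertices induce the path $cadb$, which is balanced exactly when $P$ is.

With $e_v$ denoting the standard basis vectors, put
$$z_P=e_a-\varphi e_b+\varphi e_c-e_d .$$
Then $\mathbf 1^{\mathsf T}z_P=0$, so $B_Fz_P=M_Fz_P$. This vector vanishes at $a,b,c,d$, because $\varphi^2=\varphi+1$. At any other vertex $w$ its entry is
$$(A_{wa}-A_{wd})-\varphi(A_{wb}-A_{wc}),\qquad A=A(F).$$
Since $\varphi$ is irrational, this is zero only if both brackets are zero. Hence
$$P\text{ is balanced}\iff M_Fz_P=0\iff B_Fz_P=0. \tag{2}$$

**Lemma 1.** *Let $F$ be good.*

- **(a)** *$F$ has no induced $C_4$.*
- **(b)** *Every induced $P_4$ of $F$ is balanced.*
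- **(c)** *Let $u,v$ be distinct nonadjacent vertices, and let $L$ be an induced subgraph of $F-u-v$. If $u$ is adjacent to all of $L$ and $v$ to none of $L$, then $L$ is positive.*

*Proof.* Write $B=B_F$. We claim that, for distinct nonadjacent vertices $u,v$ and any vector $z$,
$$(Bz)_u=(Bz)_v=0\quad\Longrightarrow\quad z^{\mathsf T}Bz\ge0,\ \text{ with equality only if }Bz=0. \tag{3}$$

The vector $p=e_u+e_v$ has $p^{\mathsf T}Bp=2\sigma-2<0$. Since $\nu(B)\le1$, the form is positive semidefinite on the hyperplane $\Pi=\{x:p^{\mathsf T}Bx=0\}$, which contains $z$. If $z^{\mathsf T}Bz=0$, then Cauchy–Schwarz gives $x^{\mathsf T}Bz=0$ for all $x\in\Pi$. Also $p^{\mathsf T}Bz=0$, and $p$ and $\Pi$ span the whole space. So $Bz=0$, which proves (3).

(a) If $abcd$ is an induced cycle, take $z=e_b+e_d$. Then $Bz$ vanishes at $a$ and $c$, but $z^{\mathsf T}Bz=2\sigma-2<0$. This contradicts (3).

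(b) For an induced path $P=abcd$, the vector $Bz_P$ vanishes on $P$, so $z_P^{\mathsf T}Bz_P=0$. Applying (3) to the pair $a,c$ gives $Bz_P=0$. By (2), $P$ is balanced.

(c) Let $x$ be supported on $L$. Put $\mu=\mathbf 1^{\mathsf T}x$ and $z=x-\mu(\varphi e_u+e_v)$. Since $(Bx)_u=0$ and $(Bx)_v=-\mu$,
$$(Bz)_u=-\mu(\varphi\sigma-1)=0,\qquad (Bz)_v=-\mu-\mu(\sigma-\varphi)=0 .$$
So (3) gives
$$0\le z^{\mathsf T}Bz=x^{\mathsf T}Bz=x^{\mathsf T}Bx+\mu^2=x^{\mathsf T}M_Fx.$$
Thus $M_L$ is positive semidefinite. ∎

## 3. Structure

**Lemma 2.** *A connected good graph $F$ is a cone, is $C_5$, or is a spider with $t\ge2$.*

*Proof.* We use only Lemma 1(a) and (b). Write $N[v]$ for the closed neighbourhood of $v$.

Suppose that $F$ is not a cone, and let $b$ be a vertex of maximum degree. By connectedness there is an induced path $bcd$. Since $|N[c]|\le|N[b]|$ and $d\in N[c]\setminus N[b]$, there is a vertex $a\in N[b]\setminus N[c]$. As $F$ has no induced $C_4$, the path $P=abcd$ is induced.

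A *module* is a vertex set $X$ such that each vertex outside $X$ is adjacent to all or none of $X$.

*Step 1: the only module containing $P$ is $V(F)$.* Suppose that $X$ is another such module. Let $Y$ be the set of vertices outside $X$ that are adjacent to all of $X$. By connectedness, $Y$ contains a vertex $y$. The set $Y$ is a clique, since two nonadjacent vertices of $Y$ would induce a $C_4$ with $b$ and $d$. Hence $N[y]\supseteq X\cup Y$, whereas $N[b]\subseteq(X\cup Y)\setminus\{d\}$. This contradicts the choice of $b$.

*Step 2: suppose that $P$ lies in an induced $C_5$.* Every edge of this cycle is the middle edge of an induced $P_4$, which is balanced. So the cycle is a module, and $F=C_5$ by Step 1.

*Step 3: suppose that $P$ lies in no induced $C_5$.* The path $P$ is a spider with empty head. Extend it to a maximal induced spider with empty head, on a set $S=T\cup Q$ with $b,c\in T$ and $a,d\in Q$.

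For $i\ne j$, the vertices $u_i,u_j,v_i,v_j$ induce a path with middle vertices $u_i,u_j$ and ends $v_i,v_j$. All these paths are balanced. Hence the neighbourhood in $S$ of a vertex outside $S$ is $\varnothing$, $T$, $Q$ or $S$. It is not $Q$, since such a vertex would complete $P$ to an induced $C_5$. Denote the three remaining classes of outside vertices by $V_\varnothing$, $V_T$ and $V_S$.

There is no edge $xy$ with $x\in V_T$ and $y\in V_\varnothing$. Indeed, if the spider is thin, then adding $x$ to $T$ and $y$ to $Q$ would enlarge it. Otherwise it is thick with $t\ge3$. The induced path $yxu_1v_2$ would then be unbalanced, because $v_3$ is adjacent to $u_1$ but not to $x$.

The preceding paragraph uses only maximality and balance, so it also applies to $\overline F$. There $S$ is a maximal induced spider with empty head and clique $Q$. The vertices of $V_T$ have neighbourhood $Q$ in it, and those of $V_S$ have no neighbour in it. We conclude that in $F$ every vertex of $V_T$ is adjacent to every vertex of $V_S$.

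Thus $S\cup V_T$ is a module. By Step 1 it equals $V(F)$, so $F$ is a spider with head $F[V_T]$. ∎

## 4. The inequalities

Call $F$ **solvable** if $M_Fy=\mathbf 1$ has a solution $y$. In that case
$$\eta(F)=y^{\mathsf T}M_FM_F^\dagger M_Fy=y^{\mathsf T}M_Fy=\mathbf 1^{\mathsf T}y.$$
Let $\mathcal P$ be the class of positive solvable graphs, including $\varnothing$. It is closed under disjoint unions. Since $M_{K_m}=\mathbf 1\mathbf 1^{\mathsf T}+\sigma I$, we have $K_m\in\mathcal P$ and $\eta(K_m)=m/(m+\sigma)$. In particular, $\eta(K_1)=\sigma$.

**Lemma 3.** *Let $L,R\in\mathcal P$, and put $r=\eta(L)$, $s=\eta(R)$ and $C=K_1\vee L$.*

- **(a)** *$C$ is positive if and only if $r\le\varphi$.*
- **(b)** *If $r\ne\varphi$, then $C$ is solvable and $\eta(C)=\sigma^2+\dfrac{\sigma^2}{\varphi-r}$.*
- **(c)** *If $r>\varphi$, then $C+R$ is good if and only if $s\le\sigma+\dfrac{\sigma^2}{r-\varphi}$.*

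*Proof.* Let $F$ be any solvable graph, with $M_Fy=\mathbf 1$, and let $\gamma\in\mathbb R$. Completing the square gives
$$q_\gamma(x,\xi):=x^{\mathsf T}M_Fx+2\xi\,\mathbf 1^{\mathsf T}x+\gamma\xi^2=(x+\xi y)^{\mathsf T}M_F(x+\xi y)+(\gamma-\eta(F))\xi^2 .$$
Therefore
$$\nu(q_\gamma)=\begin{cases}\nu(M_F)&\text{if }\eta(F)\le\gamma,\\ \nu(M_F)+1&\text{if }\eta(F)>\gamma.\end{cases} \tag{4}$$

(a) For $F=L$, the form $q_\varphi$ has matrix $M_C$. So $\nu(M_C)$ is $0$ if $r\le\varphi$ and is $1$ otherwise.

(b) Let $M_Ly=\mathbf 1$, and put $\xi=1-\sigma/(\varphi-r)$, so that $(1-\xi)r+\varphi\xi=1$. The vector $x$ equal to $(1-\xi)y$ on $L$ and to $\xi$ at the apex then solves $M_Cx=\mathbf 1$. Its coordinate sum is
$$(1-\xi)r+\xi=1-\sigma\xi=\sigma^2+\frac{\sigma^2}{\varphi-r}.$$

(c) Take $F=C+R$, which is solvable and has $\nu(M_F)=1$. Since $q_1(x,\xi)=x^{\mathsf T}B_Fx+(\xi+\mathbf 1^{\mathsf T}x)^2$, we have $\nu(q_1)=\nu(B_F)$. By (4), $F$ is good if and only if $\eta(C)+s\le1$. Now use (b) and $1-\sigma^2=\sigma$. ∎

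The null vector $z_P$ reduces spiders to this calculation.

**Lemma 4.** *Let $w$ be a vertex of a balanced path $P$ in a graph $F$. Then $F$ is positive if and only if $F-w$ is positive, and $F$ is good if and only if $F-w$ is good. If $F-w$ is solvable, then so is $F$, and $\eta(F)=\eta(F-w)$.*

*Proof.* By (2), $z_P$ lies in the kernels of $M_F$ and $B_F$. Its $w$-coordinate is nonzero, so we may replace the basis vector $e_w$ by $z_P$. This shows that $M_F$ is congruent to $M_{F-w}\oplus(0)$ and $B_F$ to $B_{F-w}\oplus(0)$, which gives both equivalences.

Suppose that $M_{F-w}y=\mathbf 1$, and extend $y$ by $y_w=0$. The vector $M_Fy-\mathbf 1$ vanishes outside $w$ and is orthogonal to $z_P$. Hence it is zero, and $\eta(F)=\mathbf 1^{\mathsf T}y=\eta(F-w)$. ∎

Write $F\to F'$ if $F'$ is obtained from $F$ by zero or more such deletions. In a spider, $\{u_1,v_1,u_i,v_i\}$ induces a balanced path for each $i\ge2$. This path stays balanced when vertices outside it are deleted. So we may delete $u_2,\dots,u_t$ in turn, which leaves a cone with apex $u_1$ and some isolated vertices:
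$$\begin{aligned}
\mathrm{Sp}(L,t)&\to\bigl(K_1\vee(L+K_1)\bigr)+(t-1)K_1,\\
\mathrm{Sp}^*(L,t)&\to\bigl(K_1\vee(L+(t-1)K_1)\bigr)+K_1 .
\end{aligned} \tag{5}$$
These reductions remain valid when a graph $R$ is added disjointly to both sides.

**Corollary 5.** *Let $L,R\in\mathcal P$, with $r=\eta(L)$ and $s=\eta(R)$. Let $H_0$ be $K_1\vee L$, $\mathrm{Sp}(L,t)$ or $\mathrm{Sp}^*(L,t)$. Then $H_0$ fails to be positive exactly when the strict inequality in* (ii), (iii) *or* (iv), *respectively, holds. In that case $H_0+R$ is good exactly when the corresponding bound on $s$ holds.*

*Proof.* For cones this is Lemma 3. For spiders, use (5) and Lemma 4, and apply Lemma 3 to the reduced graph.

In the thin case, $(r,s)$ is replaced by $(r+\sigma,\ s+(t-1)\sigma)$. The conditions become
$$r>1,\qquad s+(t-1)\sigma\le\sigma+\frac{\sigma^2}{r-1}.$$
In the thick case, $(r,s)$ is replaced by $(r+(t-1)\sigma,\ s+\sigma)$. The conditions become
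$$r+(t-2)\sigma>1,\qquad s+\sigma\le\sigma+\frac{\sigma^2}{r+(t-2)\sigma-1}.$$
These are the inequalities in (iii) and (iv). ∎

## 5. The positive graphs

**Proposition 6.** *The connected positive graphs are exactly the members of $\mathcal H_+$. They are all solvable, and their values of $\eta$ are those listed in Section 1.*

*Proof.* We first show that $\mathcal H_+\subseteq\mathcal P$, with the listed values. Complete graphs were treated above. In particular, $\eta(K_2)=2-2\sigma$ and $\eta(K_3)=3(2-\sigma)/5$.

For the following graphs $L$, the number $\varphi-\eta(L)$ is positive. So Lemma 3(a) and (b) show that $K_1\vee L\in\mathcal P$ and give the last column.

| $L$ | $\varphi-\eta(L)$ | $\eta(K_1\vee L)$ |
|---|---|---|
| $K_{m-1}+K_1$, $m\ge1$ | $\sigma/(m-1+\sigma)$ | $2+(m-3)\sigma$ |
| $2K_2$ | $5\sigma-3=\sigma^2/(3+2\sigma)$ | $4+\sigma$ |
| $K_2+K_3$ | $(18\sigma-11)/5=\sigma^2/(11+7\sigma)$ | $12+6\sigma$ |

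The cone in the first row is $W_{m,1}$. For $1\le j\le m$, (5) gives
$$W_{m,j}=\mathrm{Sp}(K_{m-j},j)\to W_{m-j+1,1}+(j-1)K_1.$$
By Lemma 4, $W_{m,j}\in\mathcal P$ and $\eta(W_{m,j})=2+(m-3)\sigma$. This includes $P_3=W_{2,1}$ and $P_4=W_{2,2}$, both with $\eta=2-\sigma$. The reductions
$$C_5\to P_4,\qquad \overline{W_{3,3}}=\mathrm{Sp}^*(\varnothing,3)\to P_3+K_1$$
settle $C_5$ and $\overline{W_{3,3}}$. Finally, if $L$ is $P_3$, $P_4$ or $C_5$, then $\varphi-\eta(L)=2\sigma-1=\sigma^3>0$. So $K_1\vee L\in\mathcal P$, with $\eta=\sigma^2+\varphi=2$.

For the converse, we record two consequences of these values.

- Every member of $\mathcal H_+$ has $\eta\ge\sigma$.
- Every non-complete member has $\eta\ge2$, except for $P_3$, $P_4$ and $C_5$, which have $\eta=2-\sigma$.

Let $F\ne C_5$ be connected and positive. We show that $F\in\mathcal H_+$ by induction on its order. By Lemma 2, $F$ is a cone over a graph $L$, or a spider with head $L$ and $t\ge2$. The graph $L$ is positive and smaller than $F$, so its components lie in $\mathcal H_+$. Thus $L\in\mathcal P$, and Corollary 5 bounds $r=\eta(L)$ in each case.

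*Thin spider: $r\le1$.* Since $2\sigma>1$ and $2-\sigma>1$, we have $L=K_m$ for some $m\ge0$. So $F=W_{m+t,t}$.

*Thick spider with $t\ge3$: $r+(t-2)\sigma\le1$.* Since $2\sigma>1$, we have $t=3$ and $L=\varnothing$. So $F=\overline{W_{3,3}}$.

*Cone: $r\le\varphi$.* Since $3\sigma>\varphi$ and $(2-\sigma)+\sigma=2>\varphi$, the graph $L$ is $P_3$, $P_4$, $C_5$, or $K_p+K_q$ with $0\le p\le q$. The first three give members of $\mathcal H_+$, and $p\le1$ gives $F=W_{q+1,p}$. Suppose that $p\ge2$. The value $\eta(K_m)$ increases with $m$, and
$$\eta(K_2+K_4)>0.76+0.86>\varphi,\qquad \eta(2K_3)>2\cdot0.82>\varphi.$$
So $(p,q)$ is $(2,2)$ or $(2,3)$, and again $F\in\mathcal H_+$. ∎

## 6. Proof of the theorem

Recall that $\lambda_2(G)\le\sigma$ if and only if $H$ is good.

*Sufficiency.* By Proposition 6, disjoint unions of members of $\mathcal H_+$ lie in $\mathcal P$. In case (i), $H$ is therefore positive, and hence good. In cases (ii)–(iv), $H$ is good by Corollary 5.

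*Necessity.* Let $H$ be good. If $H$ is positive, then (i) holds by Proposition 6. Otherwise (1) gives $\nu(M_H)=1$. Since $\nu(M_H)$ is additive over components, $H=H_0+R$, where $H_0$ is connected and not positive, and $R$ is positive. As $C_5$ is positive, Lemma 2 shows that $H_0$ is a cone over a graph $L$, or a spider with head $L$ and $t\ge2$.

If $H_0$ is a cone, then $R\ne\varnothing$, since otherwise the apex would be isolated in $G$. Let $u$ be the apex and $v$ any vertex of $R$. If $H_0$ is a spider, choose nonadjacent vertices $u\in T$ and $v\in Q$. In both cases Lemma 1(c) shows that $L$ is positive.

By Proposition 6, $L$ and $R$ are disjoint unions of members of $\mathcal H_+$, and they lie in $\mathcal P$. Since $H_0$ is not positive and $H_0+R$ is good, Corollary 5 gives both inequalities in (ii), (iii) or (iv). ∎
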